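\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sh}{\pi^\sharp}
\newcommand{\topwedge}{\wedge^{\mathrm{top}}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The modular class of a regular twisted Poisson structure]
{A short proof of the formula for the modular class of a regular
twisted Poisson structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kosmann-Schwarzbach and Yakimov
on the modular class of a regular twisted Poisson structure on a Lie
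algebroid. A $1$-form acts on $1$-forms both by the Lie bracket and by a
Lie derivative. The mean of these two actions preserves the bivector,
and the theorem follows by contracting a volume form with the highest
non-zero power of the bivector.
\end{abstract}

\maketitle

\section{Introduction}

A twisted Poisson structure $(\pi,\psi)$ on a Lie algebroid $A$
\cite{SW,R} makes the dual bundle $A^*$ a Lie algebroid, and
$\sh\colon A^*\to A$ a morphism. Kosmann-Schwarzbach and
Laurent-Gengoux \cite{KL} attached to it a modular class
$\theta(A,\pi,\psi)\in H^1(A^*)$, extending the modular class of a
Poisson manifold \cite{W}. By a theorem of Kosmann-Schwarzbach and
Weinstein \cite{KW}, it is related to the modular classes of Lie
algebroids of Evens, Lu and Weinstein \cite{ELW} by
\begin{equation}\label{rel}
2\,\theta(A,\pi,\psi)=\Mod(A^*)-(\sh)^*(\Mod A)\ .
\end{equation}

Suppose that $\sh$ has constant rank, with image $B$ and kernel $C$.
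Kosmann-Schwarzbach and Yakimov \cite[Theorem 2.5]{KY} proved that
$\theta(A,\pi,\psi)$ is then the pull-back of the characteristic class
of a representation of $B$ on $\topwedge C$. They express each term on
the right of \eqref{rel} by means of $\Mod B$, using one exact sequence
for each and the duality between the representations on $C$ and on
$A/B$, and then subtract. Kosmann-Schwarzbach, Laurent-Gengoux and
Weinstein \cite[Section 4]{KLW} later obtained the formula from a more
general computation, that of the modular class of a morphism with
constant rank and unimodular kernel.

The proof given here starts from the definition in \cite{KL}. It needs
neither \eqref{rel}, nor these exact sequences, nor the modular class of
any of the Lie algebroids $A$, $A^*$, $B$. It rests on one observation:
for each section $\alpha$ of $A^*$, the operator
\[
D_\alpha=\tfrac12\bigl([\alpha,\,\cdot\,]_{\pi,\psi}
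+\Lie_{\sh\alpha}\bigr)
\]
annihilates $\pi$. This operator gives the modular class on
$\topwedge A^*$ and the representation of $B$ on $\topwedge C$.
Contraction with a power of $\pi$ identifies the two line bundles and
commutes with $D_\alpha$, which proves the theorem, already at the level
of cocycles.

Two ingredients come from earlier work. On forms of top degree,
$D_\alpha$ is a known representation: see \cite[Section 4]{ELW} for
Poisson manifolds and \cite[Section 4]{KW} in general. The comparison of
volume forms with transverse volume forms through the Liouville form of
the leaves is the argument of Weinstein \cite{W} and of Abouqateb and
Boucetta \cite{AB} for regular Poisson manifolds, a case also treated by
Crainic \cite[Corollary 9]{C}. That argument uses two facts that fail in
our setting: exact $1$-forms span $A^*$, and Hamiltonian sections
preserve $\pi$. What we add is Lemma \ref{invariance}, which replaces
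both, and which we have not found in the literature.

In Section \ref{regular} we recall the definitions, establish two
properties of $D_\alpha$, and prove the formula (Theorem \ref{main}).
In Section \ref{point} we show what the argument becomes for a Lie
algebra.

\section{The modular class in the regular case}\label{regular}

\subsection{Twisted Poisson structures}
Let $A\to M$ be a Lie algebroid of rank $N$, with anchor $\rho$,
differential $d_A$ and Lie derivatives $\Lie_X=i_Xd_A+d_Ai_X$. A
\emph{twisted Poisson structure} on $A$ consists of
$\pi\in\Gamma(\wedge^2A)$ and a $d_A$-closed
$\psi\in\Gamma(\wedge^3A^*)$ such that
$\frac12[\pi,\pi]_A=(\wedge^3\sh)\psi$, where
$\la\beta,\sh\alpha\ra=\pi(\alpha,\beta)$. For
$\alpha,\beta\in\Gamma(A^*)$, set
$\Psi_\alpha\beta=\psi(\sh\alpha,\sh\beta,\,\cdot\,)$ and
\begin{equation}\label{bracket}
\begin{aligned}
{[\alpha,\beta]_{\pi,\psi}}
&=\Lie_{\sh\alpha}\beta-\Lie_{\sh\beta}\alpha-d_A(\pi(\alpha,\beta))
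+\Psi_\alpha\beta\\
&=\Lie_{\sh\alpha}\beta-i_{\sh\beta}d_A\alpha+\Psi_\alpha\beta\ .
\end{aligned}
\end{equation}
We take for granted the basic fact of the theory (\cite{SW,R}, see
\cite[Section 4.2]{KL}), without which the theorem cannot be stated:
this bracket and the anchor $\rho\circ\sh$ make $A^*$ a Lie algebroid,
and
\begin{equation}\label{morphism}
\sh[\alpha,\beta]_{\pi,\psi}=[\sh\alpha,\sh\beta]_A\ .
\end{equation}

\subsection{Characteristic classes and the modular class}
By a \emph{generator} of a real line bundle $L$ we mean a family of
nowhere-vanishing local sections, whose domains cover $M$ and which
agree up to sign on overlaps. The unit sections of a fiber metric
provide one, so no orientability assumption is needed. If a Lie
algebroid $E$ is represented on $L$ and $s$ is a generator, the equation
$x\cdot s=\la\theta_s,x\ra s$, for $x\in\Gamma(E)$, defines a global
$1$-cocycle $\theta_s$ of $E$. Its class does not depend on $s$, and is
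the \emph{characteristic class} of the representation \cite{ELW}.

Let $\lambda$ be a generator of $\wedge^NA^*$. The \emph{modular class}
$\theta(A,\pi,\psi)$ is defined in \cite{KL} as the class of the
$1$-cocycle $Z_\lambda\in\Gamma(A)$ of $A^*$ given by
\begin{equation}\label{Z}
\la\alpha,Z_\lambda\ra\,\lambda=\Lie_{\sh\alpha}\lambda
+\bigl(-i_\pi d_A\alpha+\tfrac12\Tr\Psi_\alpha\bigr)\lambda\ ,
\end{equation}
where $i_\pi(\xi\wedge\eta)=-\pi(\xi,\eta)$ for $1$-forms $\xi,\eta$.
In the notation of that paper,
$Z_\lambda=X_{\pi,\lambda}+Y_{\pi,\psi}$, and we have written
$Y_{\pi,\psi}$ as a trace, following \cite[Proposition 3.1]{KL}. Remark
\ref{relative} checks \eqref{Z} against \eqref{rel}.

\subsection{The canonical representation}
The structure $(\pi,\psi)$ is \emph{regular} if $\sh$ has constant rank.
Its image $B$ is then a Lie subalgebroid of $A$, its kernel $C$ is the
annihilator of $B$, and $\sh$ induces a surjective morphism
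$\sh_B\colon A^*\to B$. By \eqref{bracket},
\begin{equation}\label{onC}
[\alpha,\gamma]_{\pi,\psi}=\Lie_{\sh\alpha}\gamma
\qquad\text{for }\alpha\in\Gamma(A^*),\ \gamma\in\Gamma(C)\ ,
\end{equation}
and this is a section of $C$ by \eqref{morphism}. For $X\in\Gamma(B)$,
the expression $\Lie_X\gamma=i_Xd_A\gamma$ is $C^\infty(M)$-linear in
$X$. Hence $X\cdot\gamma=\Lie_X\gamma$ is a representation of $B$ on
$C$, called \emph{canonical} in \cite{KY}. The induced representation on
$\topwedge C\subset\wedge^\bullet A^*$ is again given by $\Lie_X$, and
we write $\theta_B\in H^1(B)$ for its characteristic class.

\subsection{The mean of the bracket and the Lie derivative}
Regularity plays no role in this subsection. Fix
$\alpha\in\Gamma(A^*)$, put $X=\sh\alpha$, and define
\begin{equation}\label{D}
D_\alpha\beta=\tfrac12\bigl([\alpha,\beta]_{\pi,\psi}
+\Lie_X\beta\bigr)\ ,\qquad\beta\in\Gamma(A^*)\ .
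\end{equation}
Then $D_\alpha(f\beta)=fD_\alpha\beta+(\rho(X)f)\beta$ for
$f\in C^\infty(M)$. Like a covariant derivative along the vector field
$\rho(X)$, the operator $D_\alpha$ therefore extends to forms and
multivectors, acting by $\rho(X)$ on functions and obeying the Leibniz
rule for exterior products and contractions.

\begin{lemma}\label{invariance}
$D_\alpha\pi=0$.
\end{lemma}

\begin{proof}
Let $\beta,\gamma\in\Gamma(A^*)$. Differentiating
$\pi(\beta,\gamma)=\la\gamma,\sh\beta\ra$ along $X$ and using
\eqref{morphism}, we find
\[
\rho(X)\,\pi(\beta,\gamma)
=\pi([\alpha,\beta]_{\pi,\psi},\gamma)+\pi(\beta,\Lie_X\gamma)\ .
\]
Since $\pi$ is skew-symmetric, exchanging $\beta$ and $\gamma$ gives
\[
\rho(X)\,\pi(\beta,\gamma)
=\pi(\Lie_X\beta,\gamma)+\pi(\beta,[\alpha,\gamma]_{\pi,\psi})\ .
\]
The mean of these equations is
$\rho(X)\,\pi(\beta,\gamma)
=\pi(D_\alpha\beta,\gamma)+\pi(\beta,D_\alpha\gamma)$.
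\end{proof}

The second lemma only rewrites the definition \eqref{Z}.

\begin{lemma}\label{volume}
$D_\alpha\lambda=\la\alpha,Z_\lambda\ra\,\lambda$.
\end{lemma}

\begin{proof}
By \eqref{bracket}, $D_\alpha-\Lie_X$ is the bundle endomorphism
$\beta\mapsto\frac12(-i_{\sh\beta}d_A\alpha+\Psi_\alpha\beta)$ of $A^*$,
so it acts on $\wedge^NA^*$ by its trace. For a $2$-form $\sigma$, the
trace of $\beta\mapsto i_{\sh\beta}\sigma$ is $2\,i_\pi\sigma$, as one
sees by taking $\sigma=\xi\wedge\eta$. Hence $D_\alpha\lambda$ is the
right-hand side of \eqref{Z}.
\end{proof}

\subsection{The formula}

\begin{theorem}[Kosmann-Schwarzbach and Yakimov]\label{main}
For every regular twisted Poisson structure $(\pi,\psi)$ on a Lie
algebroid $A$,
\[
\theta(A,\pi,\psi)=(\sh_B)^*(\theta_B)\ .
\]
\end{theorem}

\begin{proof}
Let $2k$ be the rank of $\sh$, let $\pi^k$ be the $k$-th exterior power
of $\pi$, and set $\nu=i_{\pi^k}\lambda$. Each fiber of $A$ has a basis
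$(e_i)$, with dual basis $(\epsilon^i)$, in which
$\pi=e_1\wedge e_2+\dots+e_{2k-1}\wedge e_{2k}$. In that fiber, $C$ is
spanned by $\epsilon^{2k+1},\dots,\epsilon^N$, and $\nu$ is a non-zero
multiple of their exterior product. Thus $\nu$ is a generator of
$\topwedge C$.

By \eqref{onC}, the derivations $D_\alpha$ and $\Lie_{\sh\alpha}$ agree
on sections of $C$, hence on $\nu$. Lemmas \ref{invariance} and
\ref{volume} now give, for all $\alpha\in\Gamma(A^*)$,
\[
\Lie_{\sh\alpha}\nu=D_\alpha(i_{\pi^k}\lambda)
=i_{\pi^k}(D_\alpha\lambda)=\la\alpha,Z_\lambda\ra\,\nu\ .
\]
This says that $Z_\lambda=(\sh_B)^*\theta_\nu$, where $\theta_\nu$ is
the cocycle representing $\theta_B$ that is defined by $\nu$.
\end{proof}

\begin{remark}\label{relative}
One may prefer to take \eqref{rel} as the definition of the modular
class. Let $\mu$ be a generator of $\topwedge T^*M$, and write
$[\alpha,\lambda]_{\pi,\psi}=a\lambda$, $\Lie_X\lambda=b\lambda$ and
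$\Lie_{\rho(X)}\mu=c\mu$, where $X=\sh\alpha$. By their definition in
\cite{ELW}, the classes $\Mod(A^*)$ and $(\sh)^*(\Mod A)$ are
represented by the cocycles $\alpha\mapsto a+c$ and
$\alpha\mapsto-b+c$. Half their difference is
$\alpha\mapsto\frac12(a+b)$, while
$D_\alpha\lambda=\frac12(a+b)\lambda$ by \eqref{D}. So Lemma
\ref{volume} is immediate with this definition, and the two definitions
agree.
\end{remark}

\section{The case of Lie algebras}\label{point}

Let $M$ be a point, so that $A$ is a Lie algebra $\g$ and $\pi$ is a
twisted triangular $r$-matrix $r$. The argument is then linear algebra.
The endomorphism $D_\alpha=\frac12(\ad_\alpha+\ad^*_{r^\sharp\alpha})$
of $\g^*$ has trace $\la\alpha,Z_\lambda\ra$, and it coincides with
$\ad^*_{r^\sharp\alpha}$ on $\Ker r^\sharp$. On the quotient
$\g^*/\Ker r^\sharp$ it is traceless, because by Lemma \ref{invariance}
it belongs to the symplectic Lie algebra of the form induced by $r$.
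Therefore
\[
\la\alpha,Z_\lambda\ra
=\Tr\bigl(\ad^*_{r^\sharp\alpha}|_{\Ker r^\sharp}\bigr)\ .
\]
Equivalently, $Z_\lambda=-r^\sharp\chi$, where $\chi\in\g^*$ is any
extension of the linear form
$X\mapsto\Tr(\ad^*_X|_{\Ker r^\sharp})$ on the image of $r^\sharp$. This
is \cite[Proposition 4.1]{KY}.

\end{document}
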